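\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\C}{\mathfrak{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\noindent{\Large\textbf{A short proof that dp-minimal groups are nilpotent-by-finite}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} Stonestrom proved that a dp-minimal group with a distal f-generic type is nilpotent-by-finite. We give a shorter proof, which uses neither f-generic types nor valued groups and so applies to every dp-minimal group. The main point is that $P^{-1}P$ is a connected subgroup whenever $P$ is a complete type over a model. Nilpotence then follows from a computation in a finite ring. Stonestrom's two theorems on non-torsion elements also take only a few lines each.

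\medskip

\noindent\textbf{AI Declaration:} The proofs and the text of this paper were produced by an AI model. Ideas taken from earlier work are credited in the introduction.

\medskip

\noindent\textbf{Notation:} We work in a monster model $\C$ of a complete theory $T$. Parameter sets and models $M$ are small, and `type-definable' allows a small set of parameters. A type over a small set is identified with its set of realizations. For a type-definable set $X$, we write $S_X(M)$ for the space of complete types over $M$ contained in $X$.

In a group, $a^b=b^{-1}ab$, $a^{-b}=(a^b)^{-1}$, $a^K=\{a^k:k\in K\}$ and $[a,b]=a^{-1}a^b$. Longer commutators are left-normed, and $\gamma_j(A)$ is the lower central series of $A$, with $\gamma_1(A)=A$. In contrast with \cite{stonestrom}, $[a,K]$ and $[A,K]$ denote the \uline{subgroups generated} by the corresponding commutators.

\section{Introduction}

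Dp-minimal groups are close to being abelian: Simon \cite{simon_ordered} showed that they are abelian-by-(finite exponent). They need not be abelian-by-finite, by an example of Simonetta \cite{simonetta_example}, who also proved that C-minimal valued groups are nilpotent-by-finite \cite{simonetta_nilpotent}. Chernikov, Pillay and Simon \cite[Problem 5.9]{cps} asked whether all dp-minimal groups are nilpotent-by-finite. The main theorem of Stonestrom's paper \cite{stonestrom} answers this for groups with a distal f-generic type. Wagner's preprint \cite{wagner} treats the general case by invoking that theorem, and joint work of Alouf, Stonestrom and Wagner on the generically stable case is announced in \cite{stonestrom}.

Here we prove the three theorems of \cite{stonestrom} directly, keeping their numbering. As in that paper, $G$ may be any type-definable dp-minimal subgroup of a group definable in an NIP theory.

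\begin{theorem1}
If $G$ has an element of infinite order, then $G$ has a finite-index subgroup that is nilpotent of class at most $2$.
\end{theorem1}
\begin{theorem2}
A torsion-free $G$ is abelian.
\end{theorem2}
\begin{theorem3}
$G$ is nilpotent-by-finite. In particular this holds when $G$ has a distal f-generic type.
\end{theorem3}

The proof of the distal case in \cite{stonestrom} rests on the theory of f-generic types and on the non-torsion case. It builds a plain valuation on $G^{00}/Z(G^{00})$, obtains local nilpotence from a theorem of Simonetta, and passes to nilpotence by an induction along Morley sequences. We need none of these steps, and we do not use definable amenability. Beyond textbook material, we quote only the existence of $H^{00}$ and the basic properties of generically stable types.

Our proof has three parts. Section \ref{sec:types} shows that $P^{-1}P$ is a connected subgroup for every $P\in S_G(M)$. Section \ref{sec:comm} applies this to conjugacy classes and obtains a test for conjugacy. Section \ref{sec:general} considers the series $G\ge[a,G]\ge[a,[a,G]]\ge\cdots$ for connected $G$. A finite ring forces this series to stop after a bounded number of steps, and the conjugacy test shows that it can only stop at $1$. Theorems 1 and 2 are proved in Section \ref{sec:tf}, which is not needed for Theorem 3.

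Several ingredients come from earlier work, although we include their proofs. Parts (1) and (3) of Lemma \ref{chain} are due to Simon \cite{simon_ordered}, and a form of part (2) for groups of finite exponent is in \cite{wagner}. Step 1 of Lemma \ref{asym} is Simon's argument \cite{simon_distality} that a dp-minimal indiscernible sequence is distal unless it is totally indiscernible. Lemma \ref{sym} is essentially due to Stonestrom; it is quoted in \cite{wagner} as Lemma 6.2 of an earlier version of \cite{stonestrom} (compare also \cite{cgk}). The chain of groups $[a,G^{00}]$, and the idea of bounding their exponent by conjugating a commutator to one of its powers, come from \cite{simonetta_nilpotent} and \cite{stonestrom}. Lemma \ref{proper} follows Reineke \cite{reineke}, whose argument is used similarly in \cite{wagner}. To my knowledge, the subgroup constructed in Lemma \ref{asym}, Propositions \ref{differences} and \ref{conj} in this generality, and the proofs of Lemma \ref{engel} and Theorem \ref{main} are new.

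\section{Preliminaries}

\subsection{Groups}

\begin{fact}\label{groups}
Let $H$ be a group.
\begin{enumerate}
\item If $K,N\trianglelefteq H$, then $\{a\in H:[a,K]\le N\}$ is a normal subgroup of $H$.
\item If $A,K_0,K_1,\ldots\trianglelefteq H$ and $[A,K_i]\le K_{i+1}$ for all $i$, then $[\gamma_j(A),K_i]\le K_{i+j}$ for all $i\ge0$ and $j\ge1$.
\item If $H$ is torsion-free and all its conjugacy classes are finite, then $H$ is abelian.
\end{enumerate}
\end{fact}

The set in (1) is the preimage of the centralizer of $KN/N$. Part (2) follows from the three subgroup lemma by induction on $j$. For (3) see \cite[14.5.9]{robinson}; it is used only for Theorem 2.

\begin{lemma}\label{two_classes}
Suppose $H$ satisfies a law $[x^n,y^n]=1$ with $n>0$, and all its non-trivial elements are conjugate. Then $|H|\le2$.
\end{lemma}
\begin{proof}
It suffices to show that $H$ is abelian. If some $n$-th power is non-trivial, then every element is an $n$-th power, and the law applies. Otherwise all non-trivial elements have the same finite order $p$, which must be prime. Given $x\ne1$, choose $g$ with $x^g=x^{-1}$. Then $x=x^{g^p}=x^{(-1)^p}$, so $p=2$ and $H$ is abelian.
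\end{proof}

\subsection{Model theory}

For the rest of the paper, \uline{$T$ is NIP, $\tilde G$ is a definable group, and $G\le\tilde G$ is a type-definable dp-minimal subgroup}. We name the parameters defining $\tilde G$ and $G$ by constants.

\subsubsection{NIP groups}

\begin{fact}[\cite{shelah}; see {\cite[Chapter 8]{simon_book}}]
Every type-definable $H\le\tilde G$ has a smallest type-definable subgroup of bounded index, denoted $H^{00}$. It is type-definable over the same parameters as $H$.
\end{fact}

Call a subgroup $H$ \emph{connected} if it is type-definable and $H=H^{00}$. Thus $H^{00}$ is the largest connected subgroup of $H$.

\begin{lemma}\label{powers}
Let $H\le\tilde G$ be type-definable and let $g\in H$. A type-definable set $Y$ that contains $g^j$ for all $j\ge1$ meets $H^{00}$.
\end{lemma}
\begin{proof}
By compactness there are arbitrarily long sequences $(c_i)$ in $H$ with $c_i^{-1}c_j\in Y$ for all $i<j$. In a long enough one, two terms lie in the same coset of $H^{00}$.
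\end{proof}

The next lemma is the usual construction of a definable nilpotent envelope.

\begin{lemma}\label{envelope}
If $G^{00}$ is nilpotent of class at most $c$, then there is a definable $O\le\tilde G$, nilpotent of class at most $c$, with $[G:G\cap O]$ finite.
\end{lemma}
\begin{proof}
By compactness, $[x_0,\dots,x_c]=1$ holds identically on some definable $X$ with $G^{00}\subseteq X\subseteq\tilde G$. We show by induction on $c$ that, in any interpretable group, a definable set $X$ satisfying this identity lies in a definable subgroup $O$ of class at most $c$. For $c=0$ take $O=1$. For $c>0$ let $H=C(C(X))\supseteq X$. The commutators $[x_0,\dots,x_{c-1}]$ of elements of $X$ lie in $H\cap C(X)\le Z(H)$. So we may apply the inductive hypothesis to the image of $X$ in $H/Z(H)$ and take the preimage. Finally, $G\cap O$ has bounded index in $G$, hence finite index by compactness.
\end{proof}

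\subsubsection{Invariant types}

Every $P\in S_G(M)$ has a global $M$-invariant extension $p$, for example a coheir. A \emph{Morley pair} is a Morley sequence of $p$ over $M$ of length two. If $x,y\in P$ and $w\models p|_{Mxy}$, then $x^{-1}y=(x^{-1}w)(y^{-1}w)^{-1}$. Hence:
\begin{equation}\tag{$*$}\label{pairs}
\text{a subgroup containing $u^{-1}w$ for every Morley pair $(u,w)$ contains $P^{-1}P$.}
\end{equation}
As $T$ is NIP, we may define an invariant type $p$ to be \emph{generically stable} if $p(x)\otimes p(y)=p(y)\otimes p(x)$. Realized types are included.

\begin{fact}[{\cite[Section 3]{hp}, \cite[Section 2.2.2]{simon_book}}]\label{gs}
Let $p$ be generically stable and $A$-invariant.
\begin{enumerate}
\item An infinite Morley sequence of $p$ over $A$ is totally indiscernible over $A$. If it is indiscernible over $B\supseteq A$, then its terms realize $p|_B$.
\item The only global $A$-invariant extension of $p|_A$ is $p$.
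\item $p(x)\otimes q(y)=q(y)\otimes p(x)$ for every invariant type $q$.
\end{enumerate}
\end{fact}

\subsubsection{Dp-minimality}

Dp-minimality of $G$ means that, if $z\in G$ and $I,J$ are infinite sequences mutually indiscernible over a set $B$, then one of $I,J$ is indiscernible over $Bz$.

\begin{lemma}\label{exchange}
Let $(u_i)_{i\in\mathbb Z}$ and $(w_i)_{i\in\mathbb Z}$ be sequences in $G$, mutually indiscernible over $B$. Then either $w_0u_0^{-1}u_i\equiv_Bw_0$ for all $i$, or $u_0w_0^{-1}w_i\equiv_Bu_0$ for all $i$.
\end{lemma}
\begin{proof}
Put $z=w_0u_0^{-1}$. If $(u_i)$ is indiscernible over $Bz$, then $zu_i\equiv_Bzu_0=w_0$. If $(w_i)$ is, then $z^{-1}w_i\equiv_Bz^{-1}w_0=u_0$.
\end{proof}

\begin{lemma}\label{chain}
\begin{enumerate}
\item The connected subgroups of $G$ form a chain under inclusion.
\item They are all normal in $G$.
\item For some $n>0$, $G$ satisfies the law $[x^n,y^n]=1$.
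\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $H,K$ are incomparable connected subgroups, type-definable over $M$. Then $H\cap K$ has unbounded index in both. By Erd\H{o}s--Rado there are $M$-indiscernible sequences $(u_i)$ in $H$ and $(w_i)$ in $K$ with $u_0^{-1}u_1\notin K$ and $w_0^{-1}w_1\notin H$. By Ramsey and compactness we can make them mutually indiscernible over $M$ without changing the type of either over $M$. This contradicts Lemma \ref{exchange}.

(2) Let $H$ be connected and $g\in G$. By (1), after possibly inverting $g$, we have $H^g\le H$. If $H\le C_G(g)$ then $H^g=H$, so by (1) we may assume $C_G(g)^{00}\le H$. Let $y\in H^{g^{-1}}$. Then $y^{g^j}\in H$ for all $j\ge1$, so Lemma \ref{powers} gives $c\in C_G(g)^{00}\le H$ with $y^c\in H$. Thus $y\in H$, and so $H^g=H$.

(3) Let $a,b\in G$, say with $C_G(a)^{00}\le C_G(b)^{00}$. The set $\{x:[x,b]\ne1\}$ misses $C_G(a)^{00}$, so by Lemma \ref{powers} it omits $a^k$ for some $k\ge1$. In particular $[a^k,b^k]=1$. Compactness gives a bound $k_0$ on the least $k$ satisfying this last equation, independent of $a$ and $b$. Take $n=k_0!$.
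\end{proof}

We \uline{fix this $n$}, and use (1) and (2) freely from now on.

\section{Differences of realizations of a type}\label{sec:types}

In this section we show that $P^{-1}P$ is a connected subgroup for every $P\in S_G(M)$. We first treat sequences that remember their order.

\begin{lemma}\label{asym}
Let $(b_i)_{i\in\mathbb Q}$ be an $A$-indiscernible sequence in $G$ with $(b_0,b_1)\not\equiv_A(b_1,b_0)$. Then $b_0^{-1}b_1$ lies in a connected subgroup of $G$ that has a coset contained in $\tp(b_0/A)$.
\end{lemma}
\begin{proof}
Let $B=A\cup\{b_i:i\in\mathbb Q\}$. The letters $s,t$ denote distinct irrationals. Say that a sequence \emph{fills} $s$ if inserting it into $(b_i)$ at the cut $s$ gives an $A$-indiscernible sequence. Let $P_s$ be the set of elements filling $s$, which is a complete type over $B$. Let $L_s$ be the group generated by the elements $u^{-1}u'$ with $(u,u')$ filling $s$.

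Given $u,u'\in P_s$, there is $v$ such that $(u,v)$ and $(u',v)$ both fill $s$: any finite part of this condition is satisfied by $v=b_i$ with $i$ slightly above $s$. Hence $P_s^{-1}P_s\subseteq L_s$.

\smallskip
\emph{Step 1: if $I$ fills $s$, then all $w\in P_t$ have the same type over $BI$.}
Let $\bar b$ be a finite tuple from $(b_i)$. Choose disjoint open intervals $U\ni s$ and $V\ni t$ containing no index of $\bar b$. Let $I'$ be $(b_i)_{i\in U}$ with $I$ inserted at $s$, and let $J'=(b_i)_{i\in V}$. These are mutually indiscernible over $A\bar b$. The pair $(b_i,w)$ has the type of $(b_0,b_1)$ over $A$ when $i<t$, and that of $(b_1,b_0)$ when $i>t$. So $J'$ is not indiscernible over $A\bar bw$, and therefore $I'$ is. An increasing tuple from $I$ thus has the same type over $A\bar bw$ as one from $(b_i)_{i\in U}$. It follows that $\tp(w/B)$ determines $\tp(w/A\bar bI)$.

\smallskip
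\emph{Step 2: $P_tL_s=P_t$ or $P_sL_t=P_s$.}
Extend $(b_i)$ to an $A$-indiscernible sequence by inserting $(u_i)_{i\in\mathbb Z}$ at $s$ and $(w_i)_{i\in\mathbb Z}$ at $t$. The two new sequences are mutually indiscernible over $B$. By Lemma \ref{exchange} and symmetry, we may assume $w_0u_0^{-1}u_{\pm1}\in P_t$. By Step 1, $P_tu_0^{-1}u_{\pm1}\subseteq P_t$. Any pair $(u,u')$ filling $s$ has the same type over $B$ as $(u_0,u_1)$ and as $(u_{-1},u_0)$. So $P_t$ is closed under right multiplication by $u^{-1}u'$ and by its inverse.

\smallskip
\emph{Step 3: the subgroup.}
The order automorphisms of $\mathbb Q$ act transitively on increasing pairs of irrational cuts, and they lift to automorphisms of $\C$ over $A$. So $P_tL_s=P_t$ holds either whenever $s<t$ or whenever $s>t$. The cases are symmetric, and we assume the first. Then
\[L_s\subseteq P_t^{-1}P_t\subseteq L_t\qquad\text{whenever }s<t.\]
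Fix $s$. Since the irrationals are dense, these inclusions give
\[H:=\bigcap_{t>s}L_t=\bigcap_{t>s}P_t^{-1}P_t.\]
The first expression shows that $H$ is a group containing $L_s$, and the second that it is type-definable. For $t>s$ we have $P_tH=P_t$, because $H\le L_{t'}$ for $s<t'<t$. So $\tp(b_0/A)$ contains a coset of $H^{00}$.

Any sequence filling $s$ lies in one left coset of $H$. A long enough one therefore has terms $u,u'$, in that order, with $u^{-1}u'\in H^{00}$. An automorphism over $A$ sending $(u,u')$ to $(b_0,b_1)$ sends $H^{00}$ to the required subgroup.
\end{proof}

\begin{lemma}\label{sym}
Suppose $P\in S_G(M)$ has a generically stable $M$-invariant extension $p$. Then $P^{-1}P$ is a connected subgroup, and its elements fix $p$ under both left and right translation.
\end{lemma}
\begin{proof}
Let $(u_i)_{i\in\omega}+(w_i)_{i\in\omega}$ be a Morley sequence of $p$ over $M$, and put $z=u_0^{-1}w_0$. One of the two halves is indiscernible over $Mz$. By total indiscernibility some automorphism over $M$ exchanges the halves, and it inverts $z$, so both are. Hence $u_0$ and $u_0z=w_0$ both realize $p|_{Mz}$. Fact \ref{gs}(2), applied over $Mz$, gives $pz=p$.

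By \eqref{pairs}, the $M$-invariant group $S=\{g\in G:pg=p\}$ thus contains $P^{-1}P$. Conversely, if $g\in S$ and $u\models p|_{Mg}$, then $ug\in P$. So $S=P^{-1}P$, which is type-definable. The global type $p$ concentrates on a left coset of $S$, and hence on a single left coset of $S^{00}$. Right translation by $S$ must preserve that coset, so $S=S^{00}$.

Symmetrically, the left stabilizer of $p$ is $PP^{-1}$ and is connected. Both stabilizers are normal and $P$ lies in a coset of each, so each contains the other.
\end{proof}

\begin{proposition}\label{differences}
For $P\in S_G(M)$, the set $D=P^{-1}P$ is a connected subgroup, and at least one of the following holds:
\begin{enumerate}
\item[(i)] each element of $D$ lies in a connected subgroup that has a coset contained in $P$;
\item[(ii)] $P$ has a generically stable $M$-invariant extension that is fixed by left and right translation by $D$.
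\end{enumerate}
\end{proposition}
\begin{proof}
Let $p$ be a global $M$-invariant extension of $P$. If $p$ is generically stable, use Lemma \ref{sym}. If not, a Morley sequence of $p$ over some $A\supseteq M$ satisfies the hypothesis of Lemma \ref{asym}. Let $E$ be the union of all connected subgroups that have a coset contained in $P$. As a union of a chain, $E$ is a group. It is $M$-invariant and contained in $D$. By Lemma \ref{asym} it contains $u^{-1}w$ for one, hence every, Morley pair $(u,w)$ over $M$. So $E=D$ by \eqref{pairs}, which gives (i). Finally, $D$ is type-definable and is a union of connected subgroups, so $D=D^{00}$.
\end{proof}

Call $P\in S_X(M)$ \emph{widest} if $Q^{-1}Q\subseteq P^{-1}P$ for all $Q\in S_X(M)$.

\begin{corollary}\label{widest}
If $X\subseteq G$ is non-empty and type-definable over $M$, then $S_X(M)$ contains a widest type $P$. If $X$ is a connected subgroup, then $P^{-1}P=X$.
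\end{corollary}
\begin{proof}
For $d\in\bigcup_{Q\in S_X(M)}Q^{-1}Q$, let $F_d=\{P\in S_X(M):d\in P^{-1}P\}$. This is the set of types consistent with the partial type $xd\equiv_Mx$, so it is closed. The groups $Q^{-1}Q$ form a chain, so the sets $F_d$ have the finite intersection property. Any $P$ in their intersection is widest. If $X$ is a group, then each $Q\in S_X(M)$ lies in one coset of $P^{-1}P$, so $P^{-1}P$ has bounded index in $X$.
\end{proof}

\section{Commutators}\label{sec:comm}

We now apply the previous section to conjugacy classes.

\begin{proposition}\label{conj}
Let $K\le G$ be connected and let $a,b\in G$.
\begin{enumerate}
\item $[a,K]$ is a connected subgroup of $K$, and its elements all have the form $a^{-k}a^l$ with $k,l\in K$.
\item If $b\in a[a,K]$ and $[b,K]=[a,K]$, then $b\in a^K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M$ contain $a$, $b$ and parameters for $K$. Let $P$ be a widest type over $M$ in $a^K$, and put $D=P^{-1}P$.

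(1) Since $K$ is normal, $[a,K]\le K$. Elements of $D$ have the form $a^{-k}a^l=[a,k]^{-1}[a,l]$, so $D\le[a,K]$. Conversely, by Corollary \ref{widest}, any $k\in K$ can be written as $x^{-1}y$ with $x\equiv_My$ in $K$. Then $a^{y^{-1}}\equiv_Ma^{x^{-1}}$, so $d=a^{-y^{-1}}a^{x^{-1}}$ lies in $D$. Hence $[a,k]=d^y\in D$, and $D=[a,K]$.

(2) Let $Q$ be a widest type over $M$ in $b^K$, so that $Q^{-1}Q=[b,K]=D$. Suppose $P$ satisfies (i) of Proposition \ref{differences}. Then $a^{-1}b$ lies in a connected $N$ with $a^kN\subseteq a^K$ for some $k\in K$. Conjugating by $k^{-1}$ gives $b\in aN\subseteq a^K$. The same argument applies if $Q$ satisfies (i).

Otherwise $P$ and $Q$ have extensions $p$ and $q$ as in (ii). By Fact \ref{gs}(3) there are $x,y$ with $x\models p|_{My}$ and $y\models q|_{Mx}$. Both lie in $aD=Da$. So the element $x(a^{-1}y)=(xa^{-1})y$ lies in both $P$ and $Q$, and $a^K=b^K$.
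\end{proof}

\begin{lemma}\label{exponent}
Suppose $G$ is connected. There is $m>0$ such that $c^m=1$ for all $a\in G$ and $c\in[a,G]$.
\end{lemma}
\begin{proof}
Since $a^{-k}a^l=[a^k,k^{-1}l]$, we can write $c=[x,y]$. Modulo $D=[c,G]$ the element $c$ is central, so $c^{n^2}\equiv[x^n,y^n]=1$. Put $e_1=1+n^2$ and $e_2=1+2n^2$. Then $c^{e_i}\in cD$ and $[c^{e_i},G]\le D$.

Choose $e\in\{e_1,e_2\}$ with $[c^e,G]$ largest. Modulo $[c^e,G]$, both $c^{e_1}$ and $c^{e_2}$ are central, and hence so is $c=c^{2e_1-e_2}$. Thus $[c^e,G]=D$, and Proposition \ref{conj}(2) gives $g$ with $c^g=c^e$. Now $c^n=(c^n)^{g^n}=c^{ne^n}$, so $m=n(e_1^n-1)(e_2^n-1)$ works.
\end{proof}

\section{Elements of infinite order}\label{sec:tf}

By Lemma \ref{powers}, if a type-definable group $H\le G$ has an element of infinite order, then so does $H^{00}$. The next result, together with Lemma \ref{envelope}, gives Theorem 1.

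\begin{theorem}
If $G$ has an element of infinite order, then $G^{00}$ is nilpotent of class at most $2$.
\end{theorem}
\begin{proof}
We may assume $G$ is connected. The derived subgroup $G'$ is the union of the chain of groups $[a,G]$, so it has finite exponent by Lemma \ref{exponent}. The torsion elements of $G$ therefore form a subgroup. It is proper, so the elements of infinite order generate $G$. If $z$ has infinite order, then $C_G(z)^{00}$ has an element of infinite order. It thus lies in none of the groups $[a,G]$, so it contains them all. Hence $G'$ is central.
\end{proof}

\begin{theorem}
A torsion-free $G$ is abelian.
\end{theorem}
\begin{proof}
By Lemma \ref{exponent}, $A=G^{00}$ is abelian; write it additively. Let $g\in G\setminus\{1\}$ act on $A$ by conjugation as $\alpha$. The law $[x^n,y^n]=1$ gives $n(\alpha^n-1)=0$, so $\alpha^n=1$. The map $1+\alpha+\dots+\alpha^{n-1}$ kills $[g,A]=(\alpha-1)A$ and is multiplication by $n$ on $C_G(g)^{00}$. These two connected groups therefore meet trivially. The second is non-trivial because $g$ has infinite order, so the first is trivial. Thus $C_G(g)$ contains $A$, and has finite index by compactness. Now apply Fact \ref{groups}(3).
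\end{proof}

\section{General case}\label{sec:general}

By Lemma \ref{envelope}, Theorem 3 reduces to showing that $G^{00}$ is nilpotent. So in this section \uline{assume that $G$ is connected and non-trivial}. For connected $K,L\le G$ with $L\ne1$, put
\[R(K,L)=\{a\in G:[a,K]\subsetneq L\}.\]
This is the union, over connected $N\subsetneq L$, of the chain of normal subgroups $\{a:[a,K]\le N\}$ from Fact \ref{groups}(1). So it is a normal subgroup, and it is invariant over any set over which $K$ and $L$ are invariant.

\begin{lemma}\label{proper}
$[a,G]\ne G$ for all $a\in G$.
\end{lemma}
\begin{proof}
Let $R=R(G,G)$. Any two elements of $G\setminus R$ are conjugate by Proposition \ref{conj}(2), so $|G/R|\le2$ by Lemma \ref{two_classes}. Since $R$ is invariant, a widest type $P\in S_G(M)$ lies in $R$ or in its complement. In both cases $G=P^{-1}P\subseteq R$.
\end{proof}

For $a\in G$, define $K_0(a)=G$ and $K_{i+1}(a)=[a,K_i(a)]$. By Proposition \ref{conj}(1) this is a descending series of connected subgroups.

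\begin{lemma}\label{engel}
Let $m$ be as in Lemma \ref{exponent} and put $j=m^{2n}$. Then $K_{2j}(a)=1$ for all $a\in G$.
\end{lemma}
\begin{proof}
Write $K_i=K_i(a)$. We first show that $K_{2j-1}=K_{2j}$.

Let $A$ be the normal closure of $a$. By Fact \ref{groups}(1), $[A,K_i]\le K_{i+1}$ for all $i$. Since $K_1\le A$, we have $K_j\le\gamma_j(A)$, so Fact \ref{groups}(2) shows that $V=K_j/K_{2j}$ is abelian. Write $V$ additively, and let $\alpha$ be the automorphism induced by $a$. Then
\[(\alpha-1)^iV=K_{j+i}/K_{2j}\qquad(0\le i\le j),\]
so $\alpha-1$ is nilpotent. Lemma \ref{exponent} gives $mV=0$. Also $(\alpha^n-1)^2=0$, because $[x,a^n]=(a^x)^{-n}a^n$ commutes with $a^n$ for every $x\in G$. So the ring $\mathbb Z[\alpha]\subseteq\mathrm{End}(V)$ has at most $m^{2n}=j$ elements. The non-zero powers of a nilpotent element are pairwise distinct, so $(\alpha-1)^{j-1}=0$. That is, $K_{2j-1}=K_{2j}$.

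Now let $i$ be least with $K_i=K_{i+1}$. Then $i<2j$, and $i\ge1$ by Lemma \ref{proper}. Put $L=K_{i-1}$ and $K=K_i$, so that $K\subsetneq L$ and $[a,L]=K=[a,K]$. For $l\in L$ we have $a^l\in aK$ and $[a^l,K]=[a,K]^l=K$. Proposition \ref{conj}(2) gives $a^l\in a^K$, and hence $L=C_L(a)K$. Since $L$ is connected, $K$ has unbounded index in $L$, so $C_L(a)^{00}\not\le K$. Therefore $K\le C_L(a)^{00}$, and $K=[a,K]=1$.
\end{proof}

It remains to replace the repeated element $a$ by an arbitrary sequence of elements.

\begin{theorem}\label{main}
$G$ is nilpotent of class at most $\ell=2m^{2n}$.
\end{theorem}
\begin{proof}
Suppose $[b_0,b_1,\dots,b_\ell]\ne1$. Put $L_0=G$ and $L_i=[b_i,L_{i-1}]$ for $1\le i\le\ell$. Each $L_i$ is connected, and it is non-trivial because it contains $[b_0,\dots,b_i]$. Let $M$ contain all the $b_i$. The subgroup $R_i=R(L_{i-1},L_i)$ is $M$-invariant, and it is proper because it omits $b_i$.

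Let $a$ realize a widest type $P\in S_G(M)$. If $a$ were in $R_i$, we would have $P\subseteq R_i$ and so $G=P^{-1}P\subseteq R_i$. Hence $a\notin R_i$, which means $[a,L_{i-1}]\ge L_i$, for every $i$. By induction $K_i(a)\ge L_i$. So $K_\ell(a)\ne1$, contradicting Lemma \ref{engel}.
\end{proof}

This completes the proof of Theorem 3.

\begin{thebibliography}{99}

\bibitem{cgk} Artem Chernikov, Kyle Gannon, Krzysztof Krupi\'nski. Definable convolution and idempotent Keisler measures III. Generic stability, generic transitivity, and revised Newelski's conjecture. \textit{Journal of the London Mathematical Society}, Vol. 114 (2026), e70639.

\bibitem{cps} Artem Chernikov, Anand Pillay, Pierre Simon. External definability and groups in NIP theories. \textit{Journal of the London Mathematical Society}, Vol. 90 (2014), pp. 213--240.

\bibitem{hp} Ehud Hrushovski, Anand Pillay. On NIP and invariant measures. \textit{Journal of the EMS}, Vol. 13 (2011), pp. 1005--1061.

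\bibitem{reineke} Joachim Reineke. Minimale Gruppen. \textit{Z. Math. Logik Grundlagen Math.}, Vol. 21 (1975), pp. 357--359.

\bibitem{robinson} Derek Robinson. \textit{A Course in the Theory of Groups}. Springer (1996).

\bibitem{shelah} Saharon Shelah. Minimal bounded index subgroup for dependent theories. \textit{Proceedings of the AMS}, Vol. 136 (2008), pp. 1087--1091.

\bibitem{simon_ordered} Pierre Simon. On dp-minimal ordered structures. \textit{Journal of Symbolic Logic}, Vol. 76 (2011), pp. 448--460.

\bibitem{simon_distality} Pierre Simon. Distal and non-distal NIP theories. \textit{Annals of Pure and Applied Logic}, Vol. 164 (2013), pp. 294--318.

\bibitem{simon_book} Pierre Simon. \textit{A Guide to NIP Theories}. Cambridge University Press (2015).

\bibitem{simonetta_example} Patrick Simonetta. An example of a C-minimal group which is not abelian-by-finite. \textit{Proceedings of the AMS}, Vol. 131 (2003), pp. 3913--3917.

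\bibitem{simonetta_nilpotent} Patrick Simonetta. On non-abelian C-minimal groups. \textit{Annals of Pure and Applied Logic}, Vol. 122 (2003), pp. 263--287.

\bibitem{stonestrom} Atticus Stonestrom. On non-abelian dp-minimal groups I: the torsion-free and distal cases. Preprint, arXiv:2308.04209.

\bibitem{wagner} Frank O. Wagner. Dp-minimal groups. Preprint (2024), arXiv:2403.12111.

\end{thebibliography}

\end{document}
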